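\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\h}{\mathcal{H}}
\newcommand{\g}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\exm}{\mathrm{ex}^{\mathrm{multi}}}
\newcommand{\Be}{\textup{Berge-}}

\title{Tur\'an numbers for Berge trees and forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A hypergraph is a \emph{Berge-$F$} if it arises from the graph $F$ by enlarging each edge to a hyperedge. Gy\H ori, Salia, Tompkins and Zamora found the sharp Erd\H os--S\'os bound for $r$-uniform hypergraphs with no Berge copy of a $k$-edge tree when $r$ is at least about $k^2$. They conjectured that its multi-hypergraph form holds for all $r\geq k+1$. We prove the sharp bound for every tree when $r\geq Ck$, where $C$ is an absolute constant. This range is optimal up to the value of $C$. We then determine, up to an additive constant, the multi-hypergraph Tur\'an number of \emph{every} Berge forest $F$ when $r\geq C|V(F)|$, and the ordinary Tur\'an number when no component (or every component) of $F$ is a star.
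\end{abstract}

\section{Introduction}

The \emph{Tur\'an number} $\ex(n,F)$ is the largest size of an $n$-vertex graph with no copy of $F$. For a tree $T$ with $k$ edges, the Erd\H os--S\'os conjecture states that $\ex(n,T)\leq (k-1)n/2$. It was proved in 2026 by an argument due to GPT-6 Astra; see \cite{AB,RS}. For forests the answer depends on more than the number of edges. Bushaw and Kettle \cite{BK} treated forests of equal paths, and Lidick\'y, Liu and Palmer \cite{LLP} treated forests of arbitrary paths or of arbitrary stars.

We study these questions for hypergraphs. Following Gerbner and Palmer \cite{GP}, a hypergraph contains a \emph{Berge-$F$} if we can assign distinct vertices to the vertices of $F$, and distinct hyperedges to the edges of $F$, so that incidences are preserved. Let $\ex_r(n,\Be F)$ be the maximum number of hyperedges in an $r$-uniform $n$-vertex hypergraph with no Berge-$F$. We write $\exm_r(n,\Be F)$ when hyperedges may be repeated.

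Sharp bounds for Berge paths were found by Gy\H ori, Katona and Lemons \cite{GKL} and by Davoodi, Gy\H ori, Methuku and Tompkins \cite{DGMT}; see also \cite{CGHMZ}. For a general tree with $k>r+1$ edges, Gerbner, Methuku and Palmer \cite{GMP} deduced the sharp bound $\frac nk\binom kr$ from the Erd\H os--S\'os conjecture. Their reduction is not sharp when $r$ is larger than $k$. In that range, Gy\H ori, Salia, Tompkins and Zamora \cite{GSTZ} proved that
\begin{equation}\label{conj}
\exm_r(n,\Be T)\leq \frac{k-1}{r}\,n
\end{equation}
for $r\geq (k-1)(k-2)$. They also proved $\ex_r(n,\Be T)\leq \frac{k-1}{r+1}n$ for $r\geq k(k-2)$ when $T$ is not a star, and they conjectured that (\ref{conj}) holds for all $r\geq k+1$. This would be best possible, since for $r\leq k$ a single hyperedge may be repeated arbitrarily often. Our first main theorem replaces the quadratic range by a linear one.

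\begin{theorem}\label{trees}
Let $T$ be a tree with $k$ edges and let $r\geq 10^5k$. Then \textup{(\ref{conj})} holds. If $T$ is not a star, then
\[
\ex_r(n,\Be T)\leq \frac{k-1}{r+1}\,n .
\]
The two bounds are attained when $n$ is divisible by $r$ and by $r+1$, respectively.
\end{theorem}

Berge forests have been studied one family at a time. Khormali and Palmer \cite{KP} determined the asymptotics for forests of equal stars, and Zhou, Gerbner and Yuan \cite{ZGY} considered further families. Our second main theorem applies to all forests. It shows that once $r$ is a large multiple of the order of the forest, the shapes of the components are almost irrelevant.

\begin{theorem}\label{forests}
Let $F$ be a forest whose components have $k_1\geq \dots\geq k_c\geq 1$ edges, and fix $r\geq 10^5|V(F)|$. Then
\begin{equation}\label{f1}
\exm_r(n,\Be F)=\max_{1\leq i\leq c}\frac{k_i-1}{r-i+1}\,n+O(1).
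\end{equation}
If every component is a star, the same formula gives $\ex_r(n,\Be F)$. If no component is a star, then
\begin{equation}\label{f2}
\ex_r(n,\Be F)=\max_{1\leq i\leq c}\frac{k_i-1}{r-i+2}\,n+O(1).
\end{equation}
For every $F$, the number $\ex_r(n,\Be F)$ lies between the right-hand sides of \textup{(\ref{f2})} and \textup{(\ref{f1})}.
\end{theorem}

We do not settle the conjecture of \cite{GSTZ} in full, as the range $k+1\leq r<10^5k$ remains. In that range we prove it exactly for trees with many leaves, and asymptotically for trees of small maximum degree.

\begin{theorem}\label{leafy}
Let $T$ be a tree with $k$ edges and $\ell$ leaves. If $r\geq k+1$ and $r\geq 2(k-1)(k-\ell)/\ell$, then \textup{(\ref{conj})} holds. In particular, it holds for all $r\geq k+1$ when $\ell\geq 2k/3$.
\end{theorem}

\begin{theorem}\label{asym}
Fix $0<\epsilon<1$ and let $k$ be large enough. If $T$ is a tree with $k$ edges and maximum degree at most $k/\log^2k$, and $r\geq(1+\epsilon)k$, then $\exm_r(n,\Be T)\leq (1+\epsilon)kn/r$.
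\end{theorem}

The idea of removing a small set of hyperedges together with the vertices that lie only in them comes from \cite{GKL,GSTZ}. We add two tools. For trees with many leaves we use a nested sequence of cores, all paid for by one discharging argument. For trees with few leaves we show that a failed embedding exposes an almost complete cluster, and that this cluster has enough exits to hold the part of the tree that does not fit inside. The Erd\H os--S\'os theorem is not used.

We prove Theorem~\ref{leafy} in Section~\ref{s-leaves}, Theorem~\ref{trees} in Section~\ref{s-trees}, Theorem~\ref{forests} in Section~\ref{s-forests} and Theorem~\ref{asym} in Section~\ref{s-asym}.

\smallskip

{\bf Notation.} A multi-hypergraph may have repeated hyperedges and hyperedges of different sizes. A \emph{subhypergraph} is specified by a set $V'$ of vertices and a set of hyperedges, each of which is replaced by its intersection with $V'$. The \emph{$(\theta,s)$-core} is the largest subhypergraph in which all degrees are at least $\theta$ and all hyperedges have size at least $s$. It is obtained by repeatedly deleting vertices of degree less than $\theta$ and hyperedges of size less than $s$. A vertex outside the core lies in fewer than $\theta$ hyperedges of the core.

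The non-leaf vertices of a tree are called \emph{internal}. If all hyperedges have size at least $k+1$, then to embed a $k$-edge tree it is enough to embed its internal vertices and its edges, since the leaves can then be chosen greedily.

\section{Trees with many leaves}\label{s-leaves}

Suppose $T$ has $k$ edges, $\ell$ leaves and $q=k+1-\ell\geq 2$ internal vertices. Given an ordering $x_1,\dots,x_q$ of the internal vertices, let $L_p$ be the number of leaves adjacent to one of $x_1,\dots,x_p$, and put $L_0=0$. We begin with a form of the cycle lemma.

\begin{lemma}\label{order}
There is an ordering in which each of $x_2,\dots,x_q$ is adjacent to an earlier vertex and $L_p\geq \frac{p\ell}{2(q-1)}$ for all $p\leq q$.
\end{lemma}

\begin{proof}
The internal vertices span a tree, so some closed walk with $N=2(q-1)$ positions visits all of them. For each internal vertex, assign the number of its leaves as a weight to one position where the walk visits it. Other positions get weight $0$. Subtract $\ell/N$ from each weight, and restart the walk just after a position at which the partial sum is smallest. Then, for every $p\le N$, the first $p$ positions have original weight at least $p\ell/N$. Order the vertices by first appearance. The first $p$ positions visit only vertices among $x_1,\dots,x_p$, which gives the bound.
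\end{proof}

\begin{lemma}[Nested Core Lemma]\label{nested}
Let $\g$ be a multi-hypergraph with weights $\omega(e)$ such that $\sum_e\omega(e)>(k-1)|V(\g)|$. Let $\theta_1\geq\dots\geq\theta_q\geq2$ and $1\le b_1\leq\dots\leq b_q$ be integers, and put $\rho_p=\frac{k-1}{\theta_p-1}$. Suppose that
\[
\omega(e)\leq \rho_p(|e|-b_p+1)\quad\text{for all $e$ and $p$.}
\]
Put $\g_{q+1}=\g$ and let $\g_p$ be the $(\theta_p,b_p)$-core of $\g_{p+1}$. Then
\[
\sum_{e\in E(\g_1)}\big(\omega(e)-\rho_1\mu(e)\big)>(k-1)|V(\g_1)|,
\]
where $\mu(e)$ is the number of vertices of $e$ outside $\g_1$. In particular, $\g_1$ is not empty.
\end{lemma}

\begin{proof}
Form $\g_q,\dots,\g_1$ in turn by deletions. When a vertex is deleted in forming $\g_p$, it pays $\rho_p$ to each current hyperedge containing it. There are at most $\theta_p-1$ of these, so it pays at most $k-1$ in total.

A hyperedge $e$ deleted in forming $\g_p$ has lost at least $|e|-b_p+1$ vertices. Each of them paid it at least $\rho_p$, because $\rho_q\geq\dots\geq\rho_1$. So $e$ has received at least $\omega(e)$. A hyperedge of $\g_1$ has received at least $\rho_1\mu(e)$. Subtracting the payments from the assumed inequality gives the result.
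\end{proof}

\begin{proof}[Proof of Theorem~\ref{leafy}]
Let $\g$ be an $r$-uniform $n$-vertex multi-hypergraph with more than $(k-1)n/r$ hyperedges. It has a vertex of degree at least $k$, which settles the case of a star. Otherwise order the internal vertices by Lemma~\ref{order}. The assumption on $r$ gives $rL_{p-1}\geq(p-1)(k-1)$.

Put $\omega(e)=r$, $b_p=p$ and $\theta_p=k-L_{p-1}$. As $x_q$ is adjacent to a leaf, $\theta_p\geq 2$. The last inequality is equivalent to $r\leq\rho_p(r-p+1)$, so Lemma~\ref{nested} applies.

We embed $T$ with $x_p$ in $\g_p$. Place $x_1$ at any vertex of $\g_1$. For $p=2,\dots,q$, let $x_j$ be the earlier neighbor of $x_p$, and assign to $x_jx_p$ an unused hyperedge of $\g_j$ containing the image of $x_j$. This hyperedge belongs to $\g_p$, so it has at least $p$ vertices in $\g_p$. Place $x_p$ at an unused one.

Next assign hyperedges to the leaf edges at $x_q$, then to those at $x_{q-1}$, and so on down to $x_1$. Whenever we choose a hyperedge at $x_p$, in either phase, it is among the first $k-L_{p-1}$ hyperedges chosen. The image of $x_p$ has at least this degree in $\g_p$, so the choice is always possible.
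\end{proof}

We call the procedure in the last two paragraphs the \emph{nested embedding}.

\section{Arbitrary trees}\label{s-trees}

The next statement is slightly more general than Theorem~\ref{trees}. The extra generality is needed for forests.

\begin{prop}\label{main}
Let $T$ be a tree with $k$ edges, and let $s\geq20k$ and $R\geq2500s$ be integers. Let $\h$ be an $n$-vertex Berge-$T$-free multi-hypergraph whose hyperedges have size at least $R-s$. Call a hyperedge \emph{central} if it belongs to the $(0.99(k-1),s)$-core. Suppose that one of the following holds.
\begin{enumerate}
\item[{\bf (1)}] Every central hyperedge has size at least $R$ in $\h$.
\item[{\bf (2)}] $T$ is not a star, every central hyperedge has size at least $R-1$ in $\h$, and no two central hyperedges of size $R-1$ have the same vertex set.
\end{enumerate}
Then $|E(\h)|\leq(k-1)n/R$.
\end{prop}

\begin{proof}
Suppose that $R|E(\h)|>(k-1)n$. Put $\lambda=R/(R-2s)$, so $1<\lambda<1.001$. For a subhypergraph with vertex set $V'$ and hyperedge set $E'$, define
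\[
\omega(e)=R-\lambda|e\setminus V'|,\qquad \Phi=\sum_{e\in E'}\omega(e)-(k-1)|V'|,
\]
where $e$ denotes the original hyperedge of $\h$. Thus $\h$ itself has $\Phi>0$.

If $T$ is not a star, a \emph{block} is a set of $k-1$ central hyperedges with at least $k+1$ common vertices. If $T$ is a star, we declare that there are no blocks.

\begin{claim}\label{blocks}
Some subhypergraph with $\Phi>0$ contains no hyperedge of any block.
\end{claim}

\begin{proof}
We may assume that $T$ is not a star, so $k\geq3$ and {\bf (2)} holds. Call a vertex \emph{light} if its degree in $\h$ is at most $(k-1)/2$. Let $B$ be a block, and let $w$ be a vertex of some $f\in B$ that is not light. We first show that every hyperedge containing $w$ lies in $B$.

The tree spanned by the internal vertices of $T$ has at least two leaves, and the degrees in $T$ of any two of them sum to at most $k+1$. So one of them, $x$, has degree $D\leq\lceil k/2\rceil\leq d(w)$. Suppose that $w$ lies in a hyperedge outside $B$. Place $x$ at $w$ and assign $f$ to the edge joining $x$ to its internal neighbor. To the $D-1$ leaf edges at $x$ assign other hyperedges containing $w$, at least one of them outside $B$. At least $k-D$ hyperedges of $B$ remain for the other edges of $T$. The other internal vertices can be placed at common vertices of $B$. This gives a Berge-$T$, a contradiction.

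Let $P_B$ be the set of non-light vertices covered by $B$. It includes the common vertices of $B$. By what we have just shown, distinct blocks have no hyperedge in common and their sets $P_B$ are disjoint.

Let $t(e)$ be the number of light vertices in $e$. For $e\in B$ we have $|P_B|+t(e)\geq|e|\geq R-1$. So $|P_B|+2t(e)\geq R$, unless $e=P_B$ and $|P_B|=R-1$. This exception occurs at most once. If it occurs, then each of the other $k-2\geq1$ hyperedges $e'\in B$ has $|P_B|+2t(e')\geq R+1$. In every case
\[
(k-1)R\leq(k-1)|P_B|+2\sum_{e\in B}t(e).
\]
Delete all blocks, all sets $P_B$ and all light vertices. The total weight falls by at most $(k-1)\sum_B|P_B|+2\sum_{e\in E(\h)}t(e)$. This is at most $k-1$ per deleted vertex, so $\Phi$ remains positive.
\end{proof}

Let $\g=(V',E')$ be a minimal subhypergraph as in Claim~\ref{blocks}, and write $\|e\|=|e\cap V'|$. By minimality, for all $Z\subseteq V'$ and $U\subseteq E'$, not both empty,
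\begin{equation}\label{min}
\sum_{e\in U}\omega(e)+\lambda\sum_{e\in E'\setminus U}|e\cap Z|>(k-1)|Z|.
\end{equation}
Taking a single vertex shows that all degrees in $\g$ exceed $(k-1)/\lambda$. Taking a single hyperedge gives $\omega(e)>0$, so $|e\setminus V'|<R-2s$ and $\|e\|>s$. Hence every hyperedge of $\g$ is central.

If $T$ is a star, then {\bf (1)} gives $\omega(e)\leq\|e\|$. So $\g$ has average degree greater than $k-1$ and contains a Berge-$T$, a contradiction.

From now on $T$ is not a star. Since $|e|\geq R-1$, we have $\omega(e)\leq\lambda(\|e\|+1-2s)$, and clearly $\omega(e)\leq R$. Considering separately $\|e\|+1\leq R$ and $\|e\|+1>R$, we obtain
\begin{equation}\label{weight}
\omega(e)\leq\frac{R}{R-b}\,(\|e\|+1-b)\quad\text{for }0\leq b\leq2s.
\end{equation}
In particular, $\omega(e)\leq\|e\|+1$. We distinguish two cases according to the number $\ell$ of leaves of $T$.

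\bigskip

{\bf Case 1:} $\ell\geq k/1000$.

\bigskip

Order the internal vertices by Lemma~\ref{order}, so that $L_p\geq p/2000$. In particular $L_1\geq1$. Put
\[
\theta_p=\min\{k-1,\;k+1-L_{p-1}\},\qquad b_p=\max\{p,2\}.
\]
We have $k-\theta_1=1$, and $k-\theta_p\geq L_{p-1}/2\geq p/8000$ for $p\geq2$. As $R\geq50000k$, it follows that $R(k-\theta_p)\geq b_p(k-1)$, which means $\rho_p\geq R/(R-b_p)$. By (\ref{weight}), Lemma~\ref{nested} applies to $\g$.

For $p\geq2$ we have $\theta_p\geq k-L_{p-1}$. So if $\g_1$ has a vertex of degree at least $k$, the nested embedding started there gives a Berge-$T$. Therefore $\g_1$ is $(k-1)$-regular.

Suppose that some hyperedge $e$ of $\g_1$ contains vertices $u,v$ of $\g_1$, and that another hyperedge $f$ of $\g_1$ contains $v$ but not $u$. Start the nested embedding by placing $x_1$ at $u$ and $x_2$ at $v$, assigning $e$ to $x_1x_2$, and assigning $f$ to another edge at $x_2$. If $f$ is assigned to a leaf edge, then for $p\geq3$ the number of hyperedges chosen by the time we finish with $x_p$ rises by one. But in that event $L_{p-1}\geq2$, so $\theta_p=k+1-L_{p-1}$ is large enough. At the last step degree $k-1$ suffices for $u$, because $f$ does not contain $u$. Again we obtain a Berge-$T$.

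Thus any two vertices of $\g_1$ that share a hyperedge of $\g_1$ lie in the same $k-1$ hyperedges of $\g_1$. By regularity, $\sum_{e\in E(\g_1)}(\|e\|-\mu(e))=(k-1)|V(\g_1)|$. So Lemma~\ref{nested} gives a hyperedge $e$ of $\g_1$ with
\[
\|e\|+1-\frac{k-1}{k-2}\,\mu(e)>\|e\|-\mu(e),
\]
that is, $\mu(e)<k-2$. Then $e$ has more than $s-k\geq k+1$ vertices in $\g_1$. The $k-1$ hyperedges of $\g_1$ containing them form a block, a contradiction.

\bigskip

{\bf Case 2:} $\ell<k/1000$.

\bigskip

We work entirely in $\g$. Here $k>2000$, so all degrees in $\g$ exceed $0.998k$. The maximum degree of $T$ is at most $\ell$, and the degrees of the vertices of $T$ of degree at least $3$ sum to less than $3\ell$.

Root $T$ at a leaf and try to embed it from the root downwards. Place each vertex at an unused vertex, of the hyperedge assigned to its parent edge, that lies in at least $\ell$ unused hyperedges (any unused vertex will do for a leaf). Then immediately assign hyperedges to its child edges. This must fail at some point. So there are a set $U_0$ of at most $k-1$ hyperedges and a set $Z$ of $19k$ vertices, each lying in more than $0.997k$ members of $U_0$.

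Let $U$ consist of the members of $U_0$ that contain at least two thirds of $Z$. Counting non-incident pairs gives $|U_0\setminus U|<0.009k$. So each vertex of $Z$ lies in more than $0.988k$ members of $U$, and $0.988k<|U|<k$.

Call a vertex \emph{inner} if it lies in at least $2k/3$ members of $U$. Call a hyperedge \emph{inner} if it contains at least $2k$ inner vertices. All other vertices and hyperedges are \emph{outer}. The members of $Z$ and of $U$ are inner, and
\begin{enumerate}
\item[(a)] any two inner vertices lie together in more than $k/3$ members of $U$;
\item[(b)] any two members of $U$ share at least $6k$ inner vertices.
\end{enumerate}
Let the number of inner hyperedges be $k-d$, so $d<0.012k$. If $d\geq1$, then fewer than $0.012k$ inner hyperedges lie outside $U$, and hence
\begin{enumerate}
\item[(c)] every outer vertex lies in more than $0.3k$ outer hyperedges, and every outer hyperedge contains at least $18k$ outer vertices.
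\end{enumerate}
An \emph{exit} is a triple $(v,f,w)$, where $f$ is a hyperedge containing the inner vertex $v$ and the outer vertex $w$. Two exits are \emph{disjoint} if they differ in all three coordinates.

\begin{claim}\label{exits}
If $d\geq1$, then there are $\lceil d/2\rceil$ pairwise disjoint exits.
\end{claim}

\begin{proof}
Take a maximal family of $j$ disjoint exits, and suppose that $d\geq2j+1$. Let $Z^*$ and $U^*$ be the sets of inner vertices and inner hyperedges not used by these exits. Then $|Z^*|\geq18k$.

Each $f\in U^*$ meets $Z^*$. By maximality, every outer vertex of $f$ is used by an exit, so $\|f\|\leq|Z^*|+2j$. Likewise, an outer hyperedge not used by an exit contains an unused outer vertex, so it misses $Z^*$. Now (\ref{min}) gives
\[
(k-d)(|Z^*|+2j+1)+\lambda j|Z^*|>(k-1)|Z^*|.
\]
Therefore $2j\leq d-1<1.001j+(2j+1)/18$, which forces $j=0$ and $d=1$.

So the $k-1$ inner hyperedges lie inside $Z^*$, and no other hyperedge meets $Z^*$. By (\ref{min}) again, $\sum_{f\in U^*}(|Z^*|-\|f\|)<k-1$. Hence at least $17k$ vertices lie in all of them, and $U^*$ is a block, a contradiction.
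\end{proof}

For a vertex $x$ of $T$, let $T_x$ be the subtree formed by $x$ and its descendants. Call $x$ \emph{eligible} if its parent has degree $2$. Fewer than $3\ell+2$ vertices are not eligible.

\begin{claim}\label{subtrees}
If $d\geq1$, then there are $h\leq\lceil d/2\rceil$ eligible vertices $x_1,\dots,x_h$ such that the trees $T_{x_j}$ are disjoint and have between $d$ and $0.2k$ edges in total.
\end{claim}

\begin{proof}
We may assume that no eligible $x$ has $d\leq e(T_x)\leq0.2k$. Choose $z$ with $T_z$ minimal subject to $e(T_z)>0.2k$. More than $0.19k$ proper descendants $x$ of $z$ are eligible, and each of them has $e(T_x)<d$.

The maximal trees among these $T_x$ are disjoint, so there are at most $\ell$ of them. They cover more than $0.19k$ vertices. Those with at least two edges therefore have more than $0.19k-3\ell>d$ edges in total. Select such trees one at a time until the total reaches $d$. We select at most $\lceil d/2\rceil$ of them, and the total is less than $2d<0.2k$.
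\end{proof}

We can now embed $T$. If $d\leq0$, put $h=0$. Otherwise take $x_1,\dots,x_h$ from Claim~\ref{subtrees} and disjoint exits $(v_j,f_j,w_j)$, $j\leq h$, from Claim~\ref{exits}. The parents $y_j$ of the $x_j$ are distinct and lie outside all the chosen subtrees. Place $y_j$ at $v_j$ and $x_j$ at $w_j$, and assign $f_j$ to $y_jx_j$. By (c), we can embed the trees $T_{x_j}$ greedily, using only outer vertices and unused outer hyperedges.

At most $h$ inner hyperedges have been used. So there are at least as many unused inner hyperedges as unassigned edges of $T$. Let $m$ be the amount, possibly $0$, by which the number of unassigned edges exceeds the number of unused members of $U$. Then $m\leq0.012k+h\leq0.024k$.

More than $0.7k$ unassigned edges join two unplaced vertices of degree $2$, so we can choose $m$ of them that are pairwise disjoint. Assign to these edges unused inner hyperedges outside $U$, and place their ends at unused inner vertices of those hyperedges. Then place each unplaced vertex of degree at least $3$ at an unused vertex of $Z$.

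At most $h+2m+3\ell<0.1k$ unassigned edges have a placed end, and all such ends are at inner vertices. By (a), we can assign to each of these edges an unused member of $U$ containing its placed ends. Assign unused members of $U$ arbitrarily to all remaining edges; there are enough by the choice of $m$.

Finally, each unplaced vertex has degree at most $2$, and its edges have received members of $U$. By (b), we can place it at an unused vertex common to them. This gives a Berge-$T$, the final contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{trees}]
Apply Proposition~\ref{main} with $s=20k$. For multi-hypergraphs use {\bf (1)} with $R=r$, and for simple hypergraphs use {\bf (2)} with $R=r+1$. For sharpness, take disjoint $r$-sets of multiplicity $k-1$, or disjoint $(r+1)$-sets each containing $k-1$ hyperedges. In both constructions every component has only $k-1$ hyperedges.
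\end{proof}

\section{Berge forests}\label{s-forests}

Let $F$ have components $T_1,\dots,T_c$, where $T_i$ has $k_i$ edges and $k_1\geq\dots\geq k_c$. Put $k=k_1$, $\nu=|V(F)|$ and $s=20\nu$. Let $\h$ be an $r$-uniform Berge-$F$-free multi-hypergraph, and let $\K$ be its $(\lceil k/2\rceil,s)$-core. We first show that a vertex of large degree in $\K$ can carry any small tree.

\begin{lemma}\label{host}
There is a constant $\Delta=\Delta(F,r)\geq k$ with the following property. Let $u$ have degree at least $\Delta$ in $\K$. Let $Y$ be a set of at most $\nu$ vertices and $U$ a set of at most $\nu$ hyperedges. Then any tree with at most $\lceil k/2\rceil$ edges has a Berge copy in which a prescribed leaf is placed at $u$, the other vertices avoid $Y$, and the hyperedges avoid $U$.
\end{lemma}

\begin{proof}
Put $U_0=U$. Let $W_t$ be the union of the hyperedges in $U_t$. Form $U_{t+1}$ by adding to $U_t$ all hyperedges with at least $\nu$ vertices in $W_t$. Any $\nu$ vertices lie in fewer than $\nu$ common hyperedges, as otherwise $\h$ contains a Berge-$F$. So $|U_{t+1}|\leq|U_t|+\nu\binom{r|U_t|}{\nu}$, and we can choose $\Delta\ge k$, depending only on $F$ and $r$, with $|U_k|<\Delta$.

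Root the tree at the prescribed leaf, and assign to its first edge a hyperedge of $\K$ at $u$ outside $U_k$. We proceed downwards, ensuring that the edge above a vertex of depth $t$ receives a hyperedge of $\K$ outside $U_{k-t+1}$.

Such a hyperedge has at least $s$ vertices in $\K$, and fewer than $\nu$ of them lie in $W_{k-t}$. So we can place the vertex of depth $t$ at an unused vertex of $\K$ outside $W_{k-t}\cup Y$. That vertex lies in at least $\lceil k/2\rceil$ hyperedges of $\K$, none of them in $U_{k-t}$. This is enough to assign its child edges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{forests}]
We begin with the constructions. Fix $i$ and a set $A^*$ of $i-1$ vertices. On all but $O(1)$ of the other vertices, take one of the following $(r-i+1)$-uniform multi-hypergraphs, and add $A^*$ to every hyperedge:
\begin{enumerate}
\item[(i)] disjoint $(r-i+1)$-sets, each of multiplicity $k_i-1$;
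\item[(ii)] disjoint $(r-i+2)$-sets, each containing $k_i-1$ distinct hyperedges;
\item[(iii)] if $F$ is a star forest, disjoint copies of a fixed simple $(k_i-1)$-regular hypergraph, such as the axis-parallel lines of the grid $[r-i+1]^{k_i-1}$.
\end{enumerate}
In any Berge-$F$, one of $T_1,\dots,T_i$ has no vertex placed in $A^*$. That component has at least $k_i$ edges, which is impossible in each construction. This proves all the lower bounds.

For the upper bounds, let $\h$ have $n$ vertices. Let $A$ be the set of vertices of degree at least $\Delta$ in $\K$, and put $a=|A|$. Every vertex outside $A$ lies in fewer than $\Delta$ hyperedges of $\K$.

Each $T_i$ has a centroid, that is, a vertex at which it splits into branches with at most $\lceil k/2\rceil$ edges each. By Lemma~\ref{host}, we can place the centroids of up to $a$ components at distinct vertices of $A$ and add their branches one at a time. We can do this while avoiding any given embedding of the other components outside $A$. Hence $a<c$, and $T_{a+1},\dots,T_c$ cannot all be embedded disjointly outside $A$.

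Embed these components outside $A$ one by one until we fail, say at $T_i$, where $i\geq a+1$. Let $Y$ and $U$ be the sets of vertices and hyperedges used so far. Delete $U$ and all hyperedges of $\K$ that meet $Y$; this removes $O(1)$ hyperedges. Then remove $A\cup Y$ from the vertex set and from every remaining hyperedge. The resulting multi-hypergraph $\h'$ is Berge-$T_i$-free, and its hyperedges have size at least $r-\nu$. We distinguish two cases.

\bigskip

{\bf Case 1:} $k_i-1\leq0.9(k-1)$.

\bigskip

The $(k_i,s)$-core of $\h'$ is empty, since otherwise we could embed $T_i$ in it greedily. In forming this core, each deleted vertex lies in at most $k_i-1$ current hyperedges, and each hyperedge loses at least $r-2s$ vertices before it is deleted. Hence
\[
|E(\h')|\leq\frac{k_i-1}{r-2s}\,n\leq\frac{k_1-1}{r+1}\,n,
\]
which is within both claimed bounds.

\bigskip

{\bf Case 2:} $k_i-1>0.9(k-1)$.

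\bigskip

Here $k\geq2$ and $\lceil0.99(k_i-1)\rceil\geq\lceil k/2\rceil$. So every hyperedge in the $(0.99(k_i-1),s)$-core of $\h'$ comes from $\K$. Such a hyperedge misses $Y$, so it has size at least $r-a$ in $\h'$. Proposition~\ref{main}{\bf (1)} with $R=r-a$ gives
\[
|E(\h')|\leq\frac{k_i-1}{r-a}\,n\leq\frac{k_i-1}{r-i+1}\,n.
\]
Suppose further that $\h$ is simple and $T_i$ is not a star. The central hyperedges of size exactly $r-a$ arise from hyperedges containing all of $A$, so their vertex sets are distinct. Proposition~\ref{main}{\bf (2)} with $R=r-a+1$ now gives $|E(\h')|\leq\frac{k_i-1}{r-i+2}n$. This completes the proof.
\end{proof}

\section{Uniformity close to $k$}\label{s-asym}

The last proof combines random coloring, as in Alon, Yuster and Zwick \cite{AYZ}, with the familiar use of distinct representatives in Berge problems. We give each vertex its own supply of hyperedges, so that distinct vertices automatically use distinct hyperedges.

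\begin{proof}[Proof of Theorem~\ref{asym}]
Put $\delta=\epsilon/10$ and root $T$. A vertex with $m\geq1$ children has \emph{class} $j\geq0$ if $(1+\delta)^{j-1}<m\leq(1+\delta)^j$. Let $q_j$ be the size of class $j$, and put $g_j=\lfloor(1+\delta)^j\rfloor$. We consider only the $O(\log k)$ nonempty classes. Put
\[
p_j=\frac{(1+\delta)q_j+(\log k)^{3/2}}{r}.
\]
We have $\sum g_jq_j\leq(1+\delta)k$ and $\sum g_j=O(k/\log^2k)$. So for large $k$,
\[
\sum p_j\leq\sum g_jp_j\leq\frac{(1+3\delta)k}{r}\leq1.
\]

Let $\h$ be an $r$-uniform $n$-vertex multi-hypergraph with more than $(1+\epsilon)kn/r$ hyperedges. Independently for each vertex $v$, give $v$ color $j$ and demand $g(v)=g_j$ with probability $p_j$. With the remaining probability, leave $v$ uncolored with demand $0$.

Call a hyperedge \emph{good} if it contains at least $q_j$ vertices of color $j$ for every $j$. By Chernoff's inequality, each hyperedge is good with probability $1-o(1)$ as $k\to\infty$. Comparing expectations, there is a coloring in which the number of good hyperedges exceeds the total demand.

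Let $E'$ be a minimal set of good hyperedges whose size exceeds the total demand of the set $V'$ of vertices that it covers. Every $Z\subseteq V'$ meets at least $\sum_{v\in Z}g(v)$ members of $E'$, since otherwise deleting these members contradicts minimality. By Hall's theorem, we can give each $v\in V'$ its own $g(v)$ members of $E'$ containing $v$, with no hyperedge given twice.

Now embed $T$ from the root downwards. Place each vertex of class $j$ at an unused vertex of $V'$ of color $j$, chosen inside the hyperedge assigned to its parent edge if it has one. This is possible because that hyperedge is good. Assign to its child edges hyperedges from its own supply. Placing the remaining leaves greedily gives a Berge-$T$.
\end{proof}

We have not tried to optimize the constant $10^5$, but the present proof cannot bring it down to $1$. It needs a subhypergraph with minimum degree close to $k$ and with hyperedges of size more than $k$ at the same time. Proving (\ref{conj}) for all trees at $r=k+1$ remains open.

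\begin{thebibliography}{99}

\bibitem{AB} T. Adamczewski and T. F. Bloom, FrontierMath Erd\H os, arXiv:2609.25050.

\bibitem{AYZ} N. Alon, R. Yuster and U. Zwick, Color-coding, \emph{J. ACM} {\bf 42} (1995).

\bibitem{BK} N. Bushaw and N. Kettle, Tur\'an numbers of multiple paths and equibipartite forests, \emph{Combin. Probab. Comput.} {\bf 20} (2011).

\bibitem{CGHMZ} X. Cheng, D. Gerbner, H. Hama Karim, S. Miao and J. Zhou, The Tur\'an number of Berge paths, arXiv:2602.17946.

\bibitem{DGMT} A. Davoodi, E. Gy\H ori, A. Methuku and C. Tompkins, An Erd\H os--Gallai type theorem for uniform hypergraphs, \emph{European J. Combin.} {\bf 69} (2018).

\bibitem{GMP} D. Gerbner, A. Methuku and C. Palmer, General lemmas for Berge--Tur\'an hypergraph problems, \emph{European J. Combin.} {\bf 86} (2020).

\bibitem{GP} D. Gerbner and C. Palmer, Extremal results for Berge hypergraphs, \emph{SIAM J. Discrete Math.} {\bf 31} (2017).

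\bibitem{GKL} E. Gy\H ori, G. Y. Katona and N. Lemons, Hypergraph extensions of the Erd\H os--Gallai theorem, \emph{European J. Combin.} {\bf 58} (2016).

\bibitem{GSTZ} E. Gy\H ori, N. Salia, C. Tompkins and O. Zamora, Tur\'an numbers of Berge trees, \emph{Discrete Math.} {\bf 346} (2023).

\bibitem{KP} O. Khormali and C. Palmer, Tur\'an numbers for hypergraph star forests, arXiv:2001.05631.

\bibitem{LLP} B. Lidick\'y, H. Liu and C. Palmer, On the Tur\'an number of forests, \emph{Electron. J. Combin.} {\bf 20} (2013).

\bibitem{RS} O. Riordan and A. Scott, A short proof of the Erd\H os--S\'os Conjecture, arXiv:2609.15893.

\bibitem{ZGY} J. Zhou, D. Gerbner and X. Yuan, On Tur\'an problems for Berge forests, preprint (2025).

\end{thebibliography}

\end{document}
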